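# A cubic phase for the planar Calderón problem with partial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Cauchy data on an arbitrary open part of the boundary of a smooth planar domain determine the potential of a Schrödinger operator. The proof works for all bounded measurable complex potentials. It therefore contains both cases of a theorem of Imanuvilov and Yamamoto, who assumed $W^{1,p}$ regularity ($p>2$) for partial data and Hölder continuity for full data. It uses no Carleman estimate, no Morse or genericity argument, and no stationary phase expansion.

## 1. Introduction

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a bounded domain with smooth boundary $\partial\Omega=\Sigma_0\cup\dots\cup\Sigma_K$, where $\Sigma_0$ is the outer contour. Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open, and put $\Gamma_0=\partial\Omega\setminus\Gamma$. For $q\in L^\infty(\Omega;\mathbb C)$ define

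$$
\mathcal S_q=\{u\in H^1(\Omega):(\Delta+q)u=0,\ u|_{\Gamma_0}=0\},
\qquad
\mathcal C_q=\{(u,\partial_\nu u)|_\Gamma:u\in\mathcal S_q\}.
$$

(In [IY] the boundary condition is written on the interior of $\Gamma_0$. It is used there, as here, to mean that the Dirichlet data vanish off $\Gamma$.)

**Theorem 1.** *If $q_1,q_2\in L^\infty(\Omega;\mathbb C)$ and $\mathcal C_{q_1}=\mathcal C_{q_2}$, then $q_1=q_2$ almost everywhere.*

The domain may be multiply connected, and zero may be a Dirichlet eigenvalue.

### Previous results

The main theorem of Imanuvilov and Yamamoto [IY] is Theorem 1 for $q_j\in C^\alpha(\overline\Omega)$ when $\Gamma=\partial\Omega$, and for $q_j\in W^{1,p}(\Omega)$, $p>2$, otherwise. Both classes lie in $L^\infty$.

For full data, uniqueness goes back to Bukhgeim [B]. It was extended to $L^p$ potentials with $p>2$ in [IY2, BIY] and with $p>4/3$ in [BTW]. Recently Cârstea–Wang [CW] and Feizmohammadi [F] reached all $p>1$, assuming that zero is not a Dirichlet eigenvalue. We do not treat unbounded potentials.

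For arbitrary $\Gamma$, uniqueness was proved by Imanuvilov, Uhlmann and Yamamoto [IUY] for $C^{2,\alpha}$ potentials, and by Guillarmou and Tzou [GT] for real $C^{1,\alpha}$ potentials on Riemann surfaces. To my knowledge, the $W^{1,p}$ hypothesis of [IY] was the weakest known. These three proofs all rest on:

1. holomorphic Morse phases, with critical points at a dense set of locations;
2. a Carleman estimate with a degenerate weight and boundary terms;
3. solutions expanded explicitly through order $\tau^{-1}$, with remainder $o(\tau^{-1})$;
4. stationary phase, with an analysis of the boundary contributions.

The paper [IY] imports the first three from earlier work. It adds a smoothing of the potentials and, in the Hölder case, Hörmander's theorem on oscillatory integral operators.

### What is new

The proof below needs none of these ingredients. It treats full and partial data together, and it lowers the partial data hypothesis to $L^\infty$.

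The idea is to use a phase with a *degenerate* critical point. A nondegenerate critical point contributes a term of size $\tau^{-1}$ to the integral identity. The corrections to the solutions have the same size, which is why they had to be computed. A cubic critical point contributes $\tau^{-2/3}$, so a crude bound $O(\tau^{-3/4})$ on the whole correction is enough. This bound also survives averaging in $\tau$, which turns the oscillatory integral into a *positive* approximate identity.

Several ideas are borrowed. Holomorphic phases with a critical point, and Neumann series of oscillating Cauchy transforms, come from [B]. Phases that are real on $\Gamma_0$, with amplitudes that are imaginary there and vanish at unwanted critical points, come from [IUY]. A version of Lemma 3 is obtained in [GT] from the Riemann–Roch theorem; we prove it directly. Averaging in the large parameter has been used for rough coefficients in [HT] and [T].

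### Reduction to products of solutions

We prove the following statement.

**Theorem 2.** *Let $q_1,q_2,f\in L^\infty(\Omega;\mathbb C)$. If $\int_\Omega fu_1u_2=0$ for all $u_1\in\mathcal S_{q_1}$ and $u_2\in\mathcal S_{q_2}$, then $f=0$ almost everywhere.*

*Theorem 2 implies Theorem 1.* Given $u_j\in\mathcal S_{q_j}$, choose $\tilde u\in\mathcal S_{q_2}$ with the same Cauchy data on $\Gamma$ as $u_1$. Then $w=u_1-\tilde u\in H^1_0(\Omega)$ satisfies $(\Delta+q_2)w=(q_2-q_1)u_1$, so $w\in H^2(\Omega)$. Since $\partial_\nu w=0$ on $\Gamma$ and $u_2=0$ on $\Gamma_0$, Green's formula gives

$$
\int_\Omega(q_2-q_1)u_1u_2=\int_{\partial\Omega}u_2\,\partial_\nu w=0 .
$$

Apply Theorem 2 with $f=q_2-q_1$. ∎

### Notation and standard facts

We write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$, so that $\Delta=4\partial\bar\partial$. Function spaces are on $\Omega$, and $\|\cdot\|_s$ is the $L^s$ norm. Besides the Sobolev and Rellich embeddings, we use two classical facts, valid for $1<s<\infty$.

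* The Cauchy transform $\bar\partial^{-1}g(z)=\frac1\pi\int_\Omega\frac{g(\zeta)}{z-\zeta}\,d^2\zeta$ and its conjugate $\partial^{-1}g=\overline{\bar\partial^{-1}\bar g}$ are bounded from $L^s$ to $W^{1,s}$. They are right inverses of $\bar\partial$ and $\partial$ [AIM, Chapter 4].
* For $\theta\in W^{1,s}$ there is a unique harmonic $\tilde\theta\in W^{1,s}$ with the same trace, and $\theta\mapsto\tilde\theta$ is bounded (see [JK]). If $\theta\in C^\infty(\overline\Omega)$, then $\tilde\theta\in C^\infty(\overline\Omega)$.

To prove Theorem 2, it suffices to show that $f$ vanishes at each of its Lebesgue points in $\Omega$. Fix one, and translate it to the origin. Constants $C$ may depend on this point, on $\Omega$ and $\Gamma$, and on $q_1,q_2,f$. They never depend on the parameters $\tau,\varepsilon,\delta,N$.

## 2. The phase and the amplitude

This section constructs an operator $T$ and three functions $\Phi,X,a$. For full data it can be skipped: take $T=\bar\partial^{-1}$, $\Phi=\varphi+i\psi=z^3$, $X=1/(3z^2)$ and $a=1$.

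Shrinking $\Gamma$ only strengthens Theorem 2, so we may assume that $\Gamma$ is a small open arc. Then $\Gamma_0$ consists of one closed arc and $K$ complete contours.

**Lemma 3.** *There is a real-linear map $E$ taking each real $\theta\in W^{1,s}$ to a holomorphic function $E\theta$ with $\operatorname{Re}E\theta=\theta$ on $\Gamma_0$. It is bounded in $W^{1,s}$ for every $1<s<\infty$, and it preserves smoothness up to the boundary.*

*Proof.* For a real harmonic function $U$, let $P(U)\in\mathbb R^K$ be the vector of its fluxes into the $K$ holes, computed on fixed loops in $\Omega$. Then $U$ has a single-valued harmonic conjugate exactly when $P(U)=0$.

Let $V$ be the space of real harmonic functions in $C^\infty(\overline\Omega)$ that vanish on $\Gamma_0$. We claim that $P(V)=\mathbb R^K$. Suppose $c\perp P(V)$. Let $\omega$ be harmonic, with $\omega=0$ on $\Sigma_0$ and $\omega=c_j$ on $\Sigma_j$ for $j\ge1$. For every $U\in V$,

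$$
\int_\Gamma U\,\partial_\nu\omega=\int_{\partial\Omega}\omega\,\partial_\nu U=c\cdot P(U)=0 .
$$

Since $U|_\Gamma$ can be any real function in $C_c^\infty(\Gamma)$, we get $\partial_\nu\omega=0$ on $\Gamma$. The tangential derivative of $\omega$ vanishes too. So the holomorphic function $\partial\omega$ vanishes on a boundary arc, and hence identically. Thus $c=0$, which proves the claim.

Choose a linear right inverse $J:\mathbb R^K\to V$ of $P$. Put $U=\tilde\theta-JP(\tilde\theta)$ and $E\theta=U+iU^*$, where $U^*$ is the conjugate of $U$ with mean zero. Boundedness and smoothness follow from those of $\theta\mapsto\tilde\theta$, the Cauchy–Riemann equations and Poincaré's inequality. ∎

Define the real-linear operator $Tg=\bar\partial^{-1}g-E(\operatorname{Re}\bar\partial^{-1}g)$. For $1<s<\infty$,

$$
T:L^s\to W^{1,s}\text{ is bounded},\qquad \bar\partial Tg=g,\qquad \operatorname{Re}Tg=0\text{ on }\Gamma_0. \tag{1}
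$$

**Lemma 4.** *For every smooth $\sigma:\partial\Omega\to\mathbb C\setminus\{0\}$ there is a holomorphic $F\in C^\infty(\overline\Omega)$, without zeros in $\overline\Omega$, such that $\sigma F$ is real on $\Gamma_0$.*

*Proof.* Pick a point $w_j$ inside each hole, and let $Q=\prod_{j=1}^K(z-w_j)^{n_j}$ with $n_j\in\mathbb Z$. The winding numbers of $Q$ along $\Sigma_0,\Sigma_1,\dots,\Sigma_K$ are $\sum n_j,\ n_1,\dots,n_K$, and any $K$ of these can be prescribed. We can therefore arrange that $\sigma Q$ has winding number zero along each complete contour in $\Gamma_0$. Then some real $\theta\in C^\infty(\overline\Omega)$ is an argument of $\sigma Q$ on $\Gamma_0$. Take $F=Q\exp(-iE\theta)$. ∎

Let $\mathbf t$ be the unit tangent to $\partial\Omega$, viewed as a complex number. Apply Lemma 4 to $\sigma=z^3$ and to $\sigma=iz^{-2}/\mathbf t$, obtaining $F_1$ and $F_2$. Set

$$
\Phi=\varphi+i\psi=z^3F_1,\qquad X=z^{-2}F_2,\qquad a=X\Phi' .
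$$

The function $a=F_2(3F_1+zF_1')$ is holomorphic and smooth on $\overline\Omega$. On $\Gamma_0$, both $\Phi$ and its tangential derivative $\mathbf t\Phi'$ are real, while $X/\mathbf t$ is imaginary. Hence

$$
\psi=\operatorname{Re}a=0\ \text{ on }\Gamma_0,\qquad a(0)\ne0 . \tag{2}
$$

On $\overline\Omega\setminus\{0\}$ we also have

$$
|\psi|\le C|z|^3,\qquad|\nabla\psi|\le C|z|^2,\qquad|X|\le C|z|^{-2},\qquad|\nabla X|\le C|z|^{-3}. \tag{3}
$$

The phase $\Phi$ may have other critical points, in the interior or on the boundary. We need no information about them, because $a$ contains the factor $\Phi'$.

## 3. The solutions

We use the Riemann–Lebesgue lemma in the form

$$
\int_\Omega g\,e^{i\tau\psi}\to0\quad\text{as }|\tau|\to\infty,\qquad g\in L^1. \tag{4}
$$

For $g\in C_c^\infty(\Omega\setminus\{\Phi'=0\})$ this follows from one integration by parts. Such $g$ are dense in $L^1$, since the zeros of $\Phi'$ in $\Omega$ are isolated.

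For real $\tau$, put $h_\tau=\operatorname{Re}(ae^{i\tau\psi})$.

**Proposition 5.** *Let $q\in L^\infty(\Omega;\mathbb C)$. For all sufficiently large $|\tau|$ there is a solution*

$$
u=e^{\tau\varphi}(h_\tau+r)\in\mathcal S_q\qquad\text{with}\qquad\|r\|_2\le C|\tau|^{-3/4}.
$$

*Proof.* Let $L_\tau=e^{-\tau\varphi}\Delta e^{\tau\varphi}$ and $\mathcal H=\{v\in H^1:v|_{\Gamma_0}=0\}$. By (2), $h_\tau\in\mathcal H$. Also $L_\tau h_\tau=0$, since $e^{\tau\varphi}h_\tau=\operatorname{Re}(ae^{\tau\Phi})$ is harmonic. So we need $r\in\mathcal H$ with $L_\tau r=-q(h_\tau+r)$.

Suppose that $A,b\in H^1$ satisfy

$$
\bar\partial A=e^{-2i\tau\psi}b,\qquad\operatorname{Re}A=0\text{ on }\Gamma_0. \tag{5}
$$

Then $\Delta(e^{\tau\Phi}A)=4\partial(e^{\tau\bar\Phi}b)=4e^{\tau\bar\Phi}\partial b$. Taking real parts, and using $\psi|_{\Gamma_0}=0$, we see that

$$
v=\tfrac14\operatorname{Re}(e^{i\tau\psi}A)\quad\text{lies in }\mathcal H\text{ and solves}\quad L_\tau v=\operatorname{Re}(e^{-i\tau\psi}\partial b). \tag{6}
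$$

We use this observation twice.

*Step 1: a small right inverse of $L_\tau$.* For real $g\in L^2$, take $b=\partial^{-1}(e^{i\tau\psi}g)$ and $A=T(e^{-2i\tau\psi}b)$. By (1) and (6),

$$
G_\tau g=\tfrac14\operatorname{Re}\Big(e^{i\tau\psi}\,T\big(e^{-2i\tau\psi}\,\partial^{-1}(e^{i\tau\psi}g)\big)\Big)
$$

lies in $\mathcal H$ and satisfies $L_\tau G_\tau g=g$. Extend $G_\tau$ complex-linearly to all of $L^2$. We claim that

$$
\|G_\tau\|_{L^2\to L^2}\to0\quad\text{as }|\tau|\to\infty. \tag{7}
$$

Both $\partial^{-1}$ and $T$ are compact on $L^2$, by Rellich's theorem. Let $(g_n)$ be bounded in $L^2$ and let $|\tau_n|\to\infty$. Along a subsequence, $\partial^{-1}g_n$ converges in $L^2$. By (4), $e^{-2i\tau_n\psi}\partial^{-1}g_n$ then tends weakly to zero, so its image under $T$ tends to zero in norm. Thus $\|Te^{-2i\tau\psi}\partial^{-1}\|_{L^2\to L^2}\to0$, which gives (7).

*Step 2: the first correction.* We find $v\in\mathcal H$ with

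$$
L_\tau v=qh_\tau,\qquad\|v\|_2\le C|\tau|^{-3/4}. \tag{8}
$$

This problem is linear in $q$, so in this step we may assume that $q$ is real. Let $B=\partial^{-1}q-(\partial^{-1}q)(0)$. Then $B\in W^{1,s}$ for all $s<\infty$, so $|B|\le C_\gamma|z|^\gamma$ for all $0<\gamma<1$. Consequently

$$
M:=|\nabla B|+|B|/|z|\in L^s\quad\text{for all }s<\infty .
$$

Take $b=\bar aB$. Then $\partial b=\bar aq$, so the right side of the equation in (6) is $qh_\tau$. It remains to solve (5) with $\|A\|_2\le C|\tau|^{-3/4}$.

Put

$$
m=\frac{e^{-2i\tau\psi}-1}{\tau},\qquad W=m\,\bar XB .
$$

By (3), $m\bar X$ is Lipschitz, so $W\in H^1$. Also $W=0$ on $\Gamma_0$, because $m=0$ there. Since $-2i\psi=\bar\Phi-\Phi$, we have $\bar\partial m=e^{-2i\tau\psi}\,\overline{\Phi'}$. As $a=X\Phi'$, this gives

$$
\bar\partial W=e^{-2i\tau\psi}\,\bar aB+R,\qquad R=m\,\bar\partial(\bar XB)\quad\text{a.e.}
$$

In particular $R\in L^2$, and $A=W-TR\in H^1$ solves (5).

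To estimate $A$, note that

$$
|m|\le2\min(|\tau|^{-1},|\psi|)\le2|\tau|^{-3/4}|\psi|^{1/4}\le C|\tau|^{-3/4}|z|^{3/4}.
$$

Together with (3), this yields

$$
|W|\le C|\tau|^{-3/4}|z|^{-1/4}M,\qquad|R|\le C|\tau|^{-3/4}|z|^{-5/4}M .
$$

Now $|z|^{-1/4}\in L^s$ for $s<8$, and $|z|^{-5/4}\in L^s$ for $s<8/5$. Hölder's inequality therefore gives

$$
\|W\|_2+\|R\|_{3/2}\le C|\tau|^{-3/4}.
$$

Since $T$ maps $L^{3/2}$ boundedly into $W^{1,3/2}\subset L^2$, we obtain $\|A\|_2\le C|\tau|^{-3/4}$. This proves (8).

*Step 3: the Neumann series.* By (7), for large $|\tau|$ the equation

$$
r=-v-G_\tau(qr)
$$

has a solution $r\in L^2$ with $\|r\|_2\le2\|v\|_2$. The equation itself shows that $r\in\mathcal H$ and $L_\tau r=-q(h_\tau+r)$. ∎

## 4. Proof of Theorem 2

Apply Proposition 5 to $q_1$ with parameter $\tau$, and to $q_2$ with parameter $-\tau$. The factors $e^{\pm\tau\varphi}$ cancel in the product of the two solutions. The functions $h_{\pm\tau}$ are uniformly bounded, and

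$$
2h_\tau h_{-\tau}=\operatorname{Re}(a^2)+|a|^2\cos(2\tau\psi).
$$

The hypothesis on $f$ and the Cauchy–Schwarz inequality therefore give

$$
\int_\Omega f\operatorname{Re}(a^2)+\int_\Omega f|a|^2\cos(2\tau\psi)=O(\tau^{-3/4})\quad\text{as }\tau\to+\infty .
$$

The second integral tends to zero by (4). The first does not depend on $\tau$, so it vanishes. As the second integral is also bounded in $\tau$, we conclude that

$$
\Big|\int_\Omega f|a|^2\cos(\tau\psi)\Big|\le C\tau^{-3/4}\qquad\text{for all }\tau>0. \tag{9}
$$

*Averaging.* In (9) put $\tau=t\varepsilon^{-3}$, multiply by $\varepsilon^{-2}e^{-t}$, and integrate over $t>0$. Since $\int_0^\infty e^{-t}\cos(ty)\,dt=(1+y^2)^{-1}$ and $\int_0^\infty e^{-t}t^{-3/4}\,dt<\infty$, Fubini's theorem gives

$$
\Big|\int_\Omega fk_\varepsilon\Big|\le C\varepsilon^{1/4},
\qquad\text{where}\qquad
k_\varepsilon=\frac{\varepsilon^{-2}|a|^2}{1+\varepsilon^{-6}\psi^2}\ge0. \tag{10}
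$$

*The kernel concentrates at the origin.* Since $|a|=|X||\nabla\psi|$ and $\Delta\psi=0$,

$$
k_\varepsilon=\varepsilon\,|X|^2\operatorname{div}\big(\arctan(\varepsilon^{-3}\psi)\,\nabla\psi\big)\qquad(z\ne0).
$$

For $0<\delta<\operatorname{dist}(0,\partial\Omega)$, let $\Omega_\delta=\Omega\cap\{|z|>\delta\}$. Integrate by parts on $\Omega_\delta$, using (3) and $|\arctan|\le\pi/2$:

$$
\int_{\Omega_\delta}k_\varepsilon
\le C\varepsilon\Big(\int_{\partial\Omega_\delta}|z|^{-2}\,|dz|+\int_{\Omega_\delta}|z|^{-3}\,d^2z\Big)
\le\frac{C\varepsilon}{\delta}. \tag{11}
$$

*Conclusion.* Fix $N\ge1$ and take $\delta=N\varepsilon$, with $\varepsilon$ small. By (10), (11) and the substitution $z=\varepsilon\zeta$,

$$
\Big|\int_{|\zeta|<N}f(\varepsilon\zeta)\,\varepsilon^2k_\varepsilon(\varepsilon\zeta)\,d^2\zeta\Big|\le C\varepsilon^{1/4}+\frac CN .
$$

Let $\varepsilon\to0$. Since $0$ is a Lebesgue point, $f(\varepsilon\,\cdot)\to f(0)$ in $L^1(\{|\zeta|<N\})$. Writing $\Phi(z)=cz^3+O(|z|^4)$, we also have, uniformly on $|\zeta|\le N$,

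$$
\varepsilon^2k_\varepsilon(\varepsilon\zeta)\to k(\zeta):=\frac{|a(0)|^2}{1+\big(\operatorname{Im}(c\zeta^3)\big)^2}.
$$

The limit $k$ is strictly positive by (2). Hence

$$
|f(0)|\int_{|\zeta|<1}k\ \le\ |f(0)|\int_{|\zeta|<N}k\ \le\ \frac CN .
$$

Letting $N\to\infty$ gives $f(0)=0$. The origin was an arbitrary Lebesgue point of $f$, so $f=0$ almost everywhere. This proves Theorem 2, and with it Theorem 1. ∎

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton University Press, 2009.

[B] A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, *J. Inverse Ill-Posed Probl.* 16 (2008), 19–33.

[BIY] E. Blåsten, O. Yu. Imanuvilov, M. Yamamoto, Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials, *Inverse Probl. Imaging* 9 (2015), 709–723.

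[BTW] E. Blåsten, L. Tzou, J.-N. Wang, Uniqueness for the inverse boundary value problem with singular potentials in 2D, *Math. Z.* 295 (2020), 1521–1535.

[CW] C. I. Cârstea, J.-N. Wang, Uniqueness for the inverse Schrödinger problem in the plane with $L^p$ potentials, $p>1$, arXiv:2609.28046.

[F] A. Feizmohammadi, The planar Calderón problem for $L^p$ potentials, arXiv:2609.28047.

[GT] C. Guillarmou, L. Tzou, Calderón inverse problem with partial data on Riemann surfaces, *Duke Math. J.* 158 (2011), 83–120; arXiv:0908.1417.

[HT] B. Haberman, D. Tataru, Uniqueness in Calderón's problem with Lipschitz conductivities, *Duke Math. J.* 162 (2013), 497–516.

[IUY] O. Yu. Imanuvilov, G. Uhlmann, M. Yamamoto, The Calderón problem with partial data in two dimensions, *J. Amer. Math. Soc.* 23 (2010), 655–691.

[IY] O. Yu. Imanuvilov, M. Yamamoto, Inverse boundary value problem for Schrödinger equation in two dimensions, *SIAM J. Math. Anal.* 44 (2012), 1333–1339; arXiv:1105.2850.

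[IY2] O. Yu. Imanuvilov, M. Yamamoto, Inverse boundary value problem for linear Schrödinger equation in two dimensions, arXiv:1208.3775.

[JK] D. Jerison, C. E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, *J. Funct. Anal.* 130 (1995), 161–219.

[T] J. Tejero, Reconstruction of rough potentials in the plane, arXiv:1811.09481.
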